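\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{property}{Property}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bbC{\mathbb C}
\newcommand\bbR{\mathbb R}
\newcommand\bbZ{\mathbb Z}
\newcommand\cL{\mathcal L}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\pa{\partial}
\newcommand\cu{\mathrm{cu}}
\newcommand\cs{\mathrm{cs}}
\newcommand\cps{\mathrm{cps}}
\newcommand\css{\mathrm{cs}\star}
\newcommand\susn[1]{\mathrm{s}(#1)}
\newcommand\suss{\mathrm{s}\star(2)}
\newcommand\Id{\operatorname{Id}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\bTr{\operatorname{\overline{Tr}}}
\newcommand\bbTr{\operatorname{\overline{\overline{Tr}}}}
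\newcommand\trs{\operatorname{tr}_{\star}}
\newcommand\Res{\operatorname{Res}}
\newcommand\fp{\operatorname{fp}}
\newcommand\Det{\operatorname{Det}}
\newcommand\GL{\operatorname{GL}}
\newcommand\etac{\eta_{\cu}}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\title[A Leibniz rule and the determinant bundle]
{A Leibniz rule, the cusp eta invariant and the determinant bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Melrose and Rochon showed that the exponentiated eta invariant of an
elliptic family of suspended cusp pseudodifferential operators trivializes
the determinant bundle of its indicial family. A short proof is given here,
in both the suspended and the product-suspended case. It rests on the
observation that their star product is the Leibniz rule for a weighted
derivative in the suspension parameter. The transformation law of the eta
invariant then follows from the cyclicity of the ordinary trace, and the
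existence of the boundary determinant is obtained as a consequence.
\end{abstract}

\maketitle

\section*{Introduction}
\renewcommand{\theequation}{\arabic{equation}}

Let $M\longrightarrow B$ be a fibration of compact manifolds whose fibres
have non-empty boundary, with boundary defining function $x$. For Dirac
operators on odd-dimensional fibres, Dai and Freed \cite{DF} found that the
exponentiated eta invariant takes values in the inverse determinant line of
the boundary. The pseudodifferential form of this result is the main theorem
of Melrose and Rochon in \cite[Theorems 9.1 and 11.1]{MR}. It concerns an
elliptic family $P$ of cusp operators depending on a suspension parameter
$t\in\bbR$, and asserts that the eta invariant of the invertible
perturbations of $P$ defines a trivialization
\begin{equation}\label{i.1}
\tau=\exp(i\pi\etac):\Det(I(P))\longrightarrow\bbC
\end{equation}
of the determinant bundle of the indicial family. The purpose of this note is
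to give a simpler proof of \eqref{i.1}, in the same generality.

The perturbations in question are pairs $A=A_0+\varepsilon A_1$, composed by
a truncated star product. Their eta invariant is the regularized trace of a
symmetrized logarithmic derivative of $A_0$, plus a boundary integral
involving $A_1$. The product, the symmetrization and the boundary integral
all come from a single expression, depending on a complex variable $z$:
\begin{equation}\label{i.2}
\nabla A=x^{z/2}\,(\pa_tA_0+zA_1)\,x^{z/2}.
\end{equation}
Namely, the star product is the product for which $\nabla$ satisfies the
Leibniz rule modulo $z^2$, and differences of $i\pi\etac$ are given by the
finite part at $z=0$ of $\Tr(A_0^{-1}\nabla A)$, integrated in $t$. The pole
at $z=0$ is simple, so errors of order $z^2$ do not contribute. Hence
$\etac$ is additive under the action of the smoothing group for the same
reason that $\Tr(A^{-1}dA)$ is additive for matrices. In particular $\tau$ is
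a character of this group. A winding number argument shows that it descends
to the boundary group, where it is recognized as the determinant from its
derivative at the identity.

To our knowledge the argument in \cite{MR} is the only previous proof of
\eqref{i.1}. It starts from the boundary determinant constructed in
\cite{MRper} (see also \cite[\S10]{MReta}), computes its logarithmic
differential explicitly, and matches the result with a second computation,
that of $d\etac$. A third computation, using a regularized trace on the
boundary and a trace-defect formula in all orders, gives additivity. The weak
contractibility theorem of \cite{MRfam} supplies the topology. None of these
steps is used below. Apart from the definitions needed to state the theorem,
we use the basic properties of the cusp calculus, the Hilbert--Schmidt
determinant, and the groups $\pi_1$ and $\pi_2$ of $\GL(N,\bbC)$. We do not
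reprove the further results of \cite{MR} which are not part of \eqref{i.1},
such as additivity for two factors of finite order or the comparison with the
spectral eta invariant.

The star product, the invariant $\etac$ and the plan of deducing \eqref{i.1}
from equivariance are due to Melrose and Rochon. Treating the eta invariant
as the trace of a logarithmic derivative goes back to Melrose \cite{Me} for
closed manifolds; the point of \eqref{i.2} is that it restores this
description when there is a boundary. Regularization by $x^z$ and the
derivation $[\log x,\cdot\,]$ are taken from Melrose and Nistor \cite{MN}.
The Taylor expansion which underlies their trace-defect formulas is applied
here before any trace is taken. Analytic continuation of cusp traces was
used to prove cobordism invariance of the numerical index by Moroianu
\cite{Mo}. The same symmetrized logarithmic derivative occurs in the
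Bismut--Freed form for b-operators, see for instance \cite{Ne}.

Section~\ref{s.cusp} collects the facts needed from the calculus and
Section~\ref{s.def} the definitions entering \eqref{i.1}. Invertible
perturbations are constructed in Section~\ref{s.inv}. The Leibniz rule and
additivity are proved in Section~\ref{s.leib}, and the determinant is
obtained in Section~\ref{s.det}. The theorem follows in
Section~\ref{s.triv}, and its product-suspended version in
Section~\ref{s.prod}.

\section{Cusp operators and their traces}\label{s.cusp}
\renewcommand{\theequation}{\thesection.\arabic{equation}}

Let $Z$ be a compact manifold with boundary $Y\neq\emptyset$ and boundary
defining function $x$. Vector bundles are usually omitted from the notation.
We refer to \cite{MM} and the appendices of \cite{MN} for the filtered
algebra $\Psi^*_{\cu}=\Psi^*_{\cu}(Z)$ of cusp operators. Near the boundary
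the kernel of $A\in\Psi^m_{\cu}$ is written $\kappa(x,S,y,y')\,dS\,dy'$, with
$S=1/x'-1/x$. It is conormal to the diagonal, smooth down to $x=0$, and
vanishes to infinite order at the other faces of the cusp double space. The
indicial family is the family of operators on $Y$
\begin{equation}\label{c.1}
I(A,\xi)=\big(e^{i\xi/x}Ae^{-i\xi/x}\big)\big|_{Y}
=\int e^{-i\xi S}\kappa(0,S)\,dS.
\end{equation}
The map $I$ is multiplicative, with null space $x\Psi^m_{\cu}$. Put
$\Psi^{-\infty}_{\susn p}=\cS(\bbR^p;\Psi^{-\infty}(Y))$. Inverting the
Fourier transform in \eqref{c.1} and cutting off to a collar gives a
continuous linear map
\begin{equation}\label{c.2}
e:\Psi^{-\infty}_{\susn1}\longrightarrow\Psi^{-\infty}_{\cu},\qquad
I\circ e=\Id.
\end{equation}
As in \cite{MR}, the indicial map is thus onto the whole suspended algebra of
$Y$, whether or not $Y$ is connected.

Conjugation by $x^z$ multiplies the kernel by $(x/x')^z=(1+xS)^z$. So
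$x^zAx^{-z}$ is entire in $z$ with values in $\Psi^m_{\cu}$, it has indicial
family $I(A)$, and
\begin{equation}\label{c.3}
x^zAx^{-z}=A+z\,\delta A+O(z^2),\qquad \delta A\in x\Psi^m_{\cu},\qquad
I(x^{-1}\delta A)=i\pa_\xi I(A).
\end{equation}

On the diagonal, the pointwise trace of the kernel of
$K\in\Psi^{-\infty}_{\cu}$ is $x^{-2}$ times a smooth density. Near the
boundary its integral over $Y$ is $f(x)\,dx/x^2$, where
$f(0)=\frac1{2\pi}\int\Tr I(K,\xi)\,d\xi$ by \eqref{c.1}. Consequently the
elements of $x\Psi^{-\infty}_{\cu}$ are Hilbert--Schmidt, and $\Tr(x^zK)$,
defined for $\Re z$ large, continues meromorphically with at most simple
poles. Its finite part at $z=0$ is denoted $\bTr K$; on
$x^2\Psi^{-\infty}_{\cu}$ this is the ordinary trace. If
$K\in x\Psi^{-\infty}_{\cu}$, the residue at $z=0$ is
\begin{equation}\label{c.4}
\Res K=\frac1{2\pi}\int_{\bbR}\Tr I(x^{-1}K,\xi)\,d\xi.
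\end{equation}

More generally, let $H=x^zK(z)$ with $K(z)$ entire with values in
$\Psi^{-\infty}_{\cu}$, and write $\fp(H)$ for the finite part of $\Tr H$ at
$z=0$. Since the pole is simple,
\begin{equation}\label{c.5}
\fp\big(x^z(K_0+zK_1+O(z^2))\big)=\bTr K_0+\Res K_1,\qquad
K_1\in x\Psi^{-\infty}_{\cu}.
\end{equation}
Suppose that $U$ is a cusp operator, that $H=x^zV(z)$ with $V(z)$ an entire
family of cusp operators, and that one of $U$, $V$ has order $-\infty$. For
$\Re z$ large the ordinary trace is cyclic, on the weighted cusp Sobolev
spaces, so $\Tr(UH)=\Tr(HU)$. By analytic continuation,
\begin{equation}\label{c.6}
\fp(UH)=\fp(HU).
\end{equation}

Now introduce the parameter $t$, with a dot denoting $\pa_t$. A smooth map
$\bbR\longrightarrow\Psi^m_{\cu}$ will be called \emph{tempered} if each of
its derivatives grows at most polynomially in each seminorm. The tempered
families of all orders form an algebra $\cT$, preserved by $\pa_t$, by
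$x^{-1}\delta$ and by conjugation with powers of $x$. The \emph{residual}
families $\Psi^{-\infty}_{\cs}=\cS(\bbR;\Psi^{-\infty}_{\cu})$ form an ideal
in $\cT$. The calculus $\Psi^*_{\cs}$ of suspended cusp operators, in which
$t$ is an additional symbolic variable, has the following standard property.

\begin{property}\label{p.1}
$\Psi^*_{\cs}$ is a subalgebra of $\cT$ which contains
$\Psi^{-\infty}_{\cs}$ and is preserved by $\pa_t$. An elliptic element
$P$, with values in $\Psi^m_{\cu}$, has a parametrix $Q\in\Psi^*_{\cs}$, with
values in $\Psi^{-m}_{\cu}$, such that $QP-\Id$ and $PQ-\Id$ are residual.
For a smooth family $P$, the parametrix can be chosen smoothly.
\end{property}

Finally, an element of $\Psi^0_{\cu}$ which is invertible on $L^2$ has its
inverse in $\Psi^0_{\cu}$ \cite{MM}. The invertible elements of this
Fr\'echet algebra therefore form an open set, on which inversion is smooth.
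We write $G^{-\infty}_{\bullet}$ for the group of invertible elements of
$\Id+\Psi^{-\infty}_{\bullet}$, where $\bullet$ is $\cu$, $\cs$ or $\susn p$.
Since $(\Id+K)^{-1}=\Id-K(\Id+K)^{-1}$, membership just means invertibility
on $L^2$ for each value of the parameters. Each of these groups is open in
its affine space, with smooth group operations, so its components are open
and are connected by smooth paths.

\section{The determinant bundle and the $\eta$ invariant}\label{s.def}

This section contains only definitions, which are those of \cite{MR}. Let
$P\in\Psi^m_{\cs}(M/B;E,F)$ be an elliptic family, and let $Z$ be the fibre
over $b\in B$.

Indicial families now depend on $(t,\xi)\in\bbR^2$. Pairs
$a=a_0+\epsilon a_1$ of such families are multiplied by the Moyal product
with $\epsilon^2=0$,
\begin{equation}\label{d.1}
a\star c=a_0c_0+\epsilon\Big(a_0c_1+a_1c_0+
\frac i2(\pa_ta_0\,\pa_\xi c_0-\pa_\xi a_0\,\pa_tc_0)\Big),
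\end{equation}
and $a$ is invertible exactly when $a_0$ is. Let $\Psi^{-\infty}_{\suss}$ be
the ideal of pairs with both entries in $\Psi^{-\infty}_{\susn2}$, and let
$G^{-\infty}_{\suss}$ be the group of invertible elements of
$\Id+\Psi^{-\infty}_{\suss}$. The determinant on this group is given by
\begin{equation}\label{d.2}
\det g=\exp\int_0^1\trs\Big(\gamma^{-1}\star\frac{d\gamma}{ds}\Big)ds,\qquad
\trs(k_0+\epsilon k_1)=\frac1{2\pi}\int_{\bbR^2}\Tr k_1\,dt\,d\xi,
\end{equation}
where $\gamma$ is a smooth path from $\Id$ to $g$. We do not assume that
\eqref{d.2} is well defined or multiplicative; both facts come out of
Proposition~\ref{det.2}.

\begin{definition}\label{d.det}
Let $\cL_b$ be the set of invertible elements of
$I(P_b)+\Psi^{-\infty}_{\suss}$. The determinant bundle has fibre
\begin{equation}\label{d.3}
\Det(I(P))_b=(\cL_b\times\bbC)/\sim,\qquad
(a\star g,w)\sim(a,\det(g)w),\quad g\in G^{-\infty}_{\suss},
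\end{equation}
and smooth local sections $a$ of $\cL$ give its smooth frames $[a,1]$.
\end{definition}

In the interior, consider pairs $A=A_0+\varepsilon A_1$ with $A_0\in\cT$ and
$A_1\in x\cT$. The boundary value of such a pair is
\begin{equation}\label{d.4}
J(A)=I(A_0)+\epsilon I(x^{-1}A_1).
\end{equation}
This is the map $\tilde I$ of \cite[\S6]{MR}, followed by the quotient map
through which the determinant is defined there. Set
$\Psi^{-\infty}_{\css}=\Psi^{-\infty}_{\cs}+\varepsilon x\Psi^{-\infty}_{\cs}$.
The bundle $\cP$ of invertible perturbations of $P$ has fibre
\[
\cP_b=\{A\in P_b+\Psi^{-\infty}_{\css};\ A_0\text{ is invertible in }
\Psi^*_{\cs}\}.
\]
It is enough that $A_0$ be invertible in $\cT$, because
$A_0^{-1}-Q_b=A_0^{-1}(\Id-A_0Q_b)$ is then residual. For $P=\Id$ the fibre
is denoted $G^{-\infty}_{\css}$.

To define $\etac$ one needs to regularize the integral in $t$, as in
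\cite{Me}. For $U\in\Psi^*_{\cs}$ and $p$ large, the kernel of $\pa_t^pU$
restricts to the diagonal, where it is given by the fibre integral of a
classical symbol. Thus $\bTr(\pa_t^pU)$ is defined and has expansions as
$t\to\pm\infty$, smoothly in any additional parameters. If $h$ is a $p$-fold
primitive of this function, $\bbTr U$ is the constant term of
$\int_{-r}^rh\,dt$ as $r\to\infty$. Adding a polynomial to $h$ does not
change that term, and for residual $U$ one may take $h=\bTr U$. Only the
following will be used.

\begin{property}\label{p.2}
The functional $\bbTr$ is linear, takes smooth families to smooth functions,
and equals $\int_{\bbR}\bTr(\cdot)\,dt$ on $\Psi^{-\infty}_{\cs}$.
\end{property}

\begin{definition}\label{d.eta}
For $A\in\cP_b$ with $J(A)=a_0+\epsilon a_1$,
\begin{equation}\label{d.5}
\etac(A)=\frac1{2\pi i}\bbTr\big(A_0^{-1}\dot A_0+\dot A_0A_0^{-1}\big)
+\frac1{2\pi^2i}\int_{\bbR^2}\Tr(a_0^{-1}a_1)\,dt\,d\xi,
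\end{equation}
and $\tau(A)=\exp(i\pi\etac(A))$.
\end{definition}

The last integral converges, since $a_1\in\Psi^{-\infty}_{\susn2}$.

\section{Invertible perturbations}\label{s.inv}

We first check that $\cP_b$ is not empty. As there is only one parameter
$t$, this requires no more than the connectedness of $G^{-\infty}_{\cu}$.
That is the lowest case of the contractibility theorem of \cite{MRfam}, and
it can be proved directly.

\begin{lemma}\label{inv.1}
The group $G^{-\infty}_{\susn2}$ is connected. An element
$g\in G^{-\infty}_{\susn1}$ lies in the identity component if
$\int\Tr(g^{-1}\pa_\xi g)\,d\xi=0$.
\end{lemma}

\begin{proof}
Let $g=\Id+k\in G^{-\infty}_{\susn p}$. Let $\Pi_N$ be the projection onto
the first $N$ eigensections of a Laplacian on $Y$, and let
$\phi\in C_c^\infty(\bbR^p)$ equal $1$ near $0$. Then
$\phi(\cdot/N)\Pi_Nk\Pi_N\to k$, so a segment in the group joins $g$ to a map
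$\bbR^p\longrightarrow\GL(N,\bbC)$ equal to $\Id$ outside a compact set. For
$p=2$ use $\pi_2(\GL(N,\bbC))=0$. For $p=1$ the integral is $2\pi i$ times
the winding number of the Fredholm determinant. This is constant along the
segment and detects $\pi_1(\GL(N,\bbC))$.
\end{proof}

\begin{lemma}\label{inv.2}
The group $G^{-\infty}_{\cu}$ is connected.
\end{lemma}

\begin{proof}
Let $G\in G^{-\infty}_{\cu}$ and $g=I(G)$. By \eqref{c.3},
\[
[G^{-1}x^z,G-\Id]=G^{-1}x^zG-x^z=x^z\big(z\,G^{-1}\delta G+O(z^2)\big).
\]
Applying $\fp$ gives $0=\Res(G^{-1}\delta G)
=\frac i{2\pi}\int\Tr(g^{-1}\pa_\xi g)\,d\xi$, so $g$ is in the identity
component of $G^{-\infty}_{\susn1}$. By \eqref{c.2}, $I$ maps the identity
component of $G^{-\infty}_{\cu}$ onto an open subgroup, which must therefore
contain $g$. We may thus assume that $g=\Id$. Then $K=G-\Id$ is compact, so
$\Id+wK$ is invertible for $w$ outside a closed discrete subset of $\bbC$.
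Join $0$ to $1$ in the complement of this set.
\end{proof}

\begin{proposition}\label{inv.3}
The bundle $\cP$ has a smooth section near each point of $B$.
\end{proposition}

\begin{proof}
Fix $b$, write $P=P_b$, and let $Q$ be a parametrix. As $Q(t)P(t)$ and
$P(t)Q(t)$ tend to $\Id$, there is $R>2$ such that $P(t)$ is invertible for
$|t|\ge R-2$. The operators
\[
U(s,t)=\Id+Q(s)\big(P(t)-P(s)\big)\in\Psi^0_{\cu}
\]
satisfy $P(s)U(s,t)\equiv P(t)$ modulo smooth families in
$\Psi^{-\infty}_{\cu}$. By compactness they are invertible for
$s,t\in[-R,R]$ with $|s-t|$ small enough. So, for $N$ large and
$t_j=R+j(t-R)/N$,
\[
C(t)=P(R)\,U(t_0,t_1)\cdots U(t_{N-1},t_N),\qquad |t|\le R,
\]
is smooth and invertible, and $C(t)\equiv P(t)$. For $R-2\le|t|\le R$ we have
$C(t)^{-1}P(t)\in G^{-\infty}_{\cu}$. By Lemma~\ref{inv.2} there is a smooth
map $G:[-R,R]\longrightarrow G^{-\infty}_{\cu}$ equal to $C^{-1}P$ for
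$|t|\ge R-1$. Let $A=CG$ on $[-R,R]$ and $A=P$ elsewhere. Then $A-P$ is
residual, and $A^{-1}$ is tempered, being $(QP)^{-1}Q$ for large $|t|$. Thus
$A\in\cP_b$.

Now extend the residual operators $A-P$ and $A^{-1}-Q$ smoothly to nearby
fibres, and add them to the families $P$ and $Q$. The two products of the
resulting families lie in $\Id+\Psi^{-\infty}_{\cs}$ and equal $\Id$ at $b$.
They are therefore invertible near $b$, so the extension of $A$ is invertible
there, with smooth inverse.
\end{proof}

\section{The $\star$-product as a Leibniz rule}\label{s.leib}

For a pair $A=A_0+\varepsilon A_1$ set
\begin{equation}\label{l.1}
\nabla A=x^{z/2}(\dot A_0+zA_1)x^{z/2}.
\end{equation}
For each $t$ this is $x^z$ times an entire family of cusp operators, and
$O(z^2)$ will now stand for $z^2$ times an expression of the same type. The
product of pairs is
\begin{equation}\label{l.2}
A\star C=A_0C_0+\varepsilon\Big(A_0C_1+A_1C_0+
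\frac12(\dot A_0\,\delta C_0-\delta A_0\,\dot C_0)\Big).
\end{equation}

\begin{lemma}\label{leib.1}
For all pairs $A$ and $C$,
\begin{equation}\label{l.3}
\nabla(A\star C)=(\nabla A)C_0+A_0\nabla C+O(z^2).
\end{equation}
The error has order $-\infty$ if $C\in\Id+\Psi^{-\infty}_{\css}$.
\end{lemma}

\begin{proof}
After removing a factor $x^{z/2}$ from each side, $(\nabla A)C_0+A_0\nabla C$
becomes
\[
(\dot A_0+zA_1)\,x^{z/2}C_0x^{-z/2}+x^{-z/2}A_0x^{z/2}\,(\dot C_0+zC_1).
\]
By \eqref{c.3} this equals, modulo $z^2$,
\[
(\dot A_0+zA_1)\big(C_0+\tfrac z2\delta C_0\big)+
\big(A_0-\tfrac z2\delta A_0\big)(\dot C_0+zC_1).
\]
The constant term is $\pa_t(A_0C_0)$ and the coefficient of $z$ is the
coefficient of $\varepsilon$ in \eqref{l.2}. The error is linear in $C$,
vanishes for $C=\Id$, and has order $-\infty$ when $C$ does.
\end{proof}

A pair $A$ is determined by $A_0$ together with $\nabla A$ modulo $z^2$, so
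\eqref{l.3} shows that $\star$ is associative. The pairs with $A_0=0$ form an
ideal of square zero, so $A$ is invertible exactly when $A_0$ is. Since
$\Psi^{-\infty}_{\css}$ is also an ideal, $G^{-\infty}_{\css}$ is a group,
acting freely and transitively on $\cP_b$ from the right. Comparing
\eqref{l.2} with \eqref{d.1} by means of \eqref{c.3} gives
\begin{equation}\label{l.4}
J(A\star C)=J(A)\star J(C).
\end{equation}

\begin{remark}
Formula \eqref{l.2} is the product of \cite[\S6]{MR}, with $D_t$ read as
$i\pa_t$. This is the sign for which the formula for $I(x^{-1}\delta A)$
given there agrees with \eqref{c.3}. Nothing in Section~\ref{s.def} depends
on this convention.
\end{remark}

Next we express $\etac$ in terms of $\nabla$.

\begin{lemma}\label{leib.2}
For $A,C\in\cP_b$,
\begin{equation}\label{l.5}
i\pi\big(\etac(C)-\etac(A)\big)
=\int_{\bbR}\fp\big(C_0^{-1}\nabla C-A_0^{-1}\nabla A\big)\,dt.
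\end{equation}
In particular $i\pi\etac(G)=\int\fp(G_0^{-1}\nabla G)\,dt$ for
$G\in G^{-\infty}_{\css}$.
\end{lemma}

\begin{proof}
Let $U$ and $W$ be cusp operators, one of them of order $-\infty$. By
\eqref{c.3} and \eqref{c.5},
\[
\fp\big(Ux^{sz}Wx^{(1-s)z}\big)=
\bTr(UW)-\Res\big((\delta U)W+(1-s)U\delta W\big)
\]
is affine in $s$. By \eqref{c.6} its values at $s=0$ and $s=1$ are $\bTr(UW)$
and $\bTr(WU)$. Hence
\begin{equation}\label{l.6}
\fp\big(Ux^{z/2}Wx^{z/2}\big)=\tfrac12\bTr(UW+WU).
\end{equation}

For $U,V_0\in\Psi^*_{\cs}$ and $V_1\in x\Psi^{-\infty}_{\cs}$ consider the
bilinear expression
\[
\lambda(U,V)=\tfrac12\bbTr(U\dot V_0+\dot V_0U)+\int_{\bbR}\Res(UV_1)\,dt.
\]
Definition~\ref{d.eta} says that $i\pi\etac(A)=\lambda(A_0^{-1},A)$. If $U$
or $V_0$ is residual, then $\lambda(U,V)=\int\fp(U\nabla V)\,dt$, by
Property~\ref{p.2}, \eqref{l.6} and \eqref{c.5}. This applies to both terms
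on the right of
\[
\lambda(C_0^{-1},C)-\lambda(A_0^{-1},A)=
\lambda(C_0^{-1}-A_0^{-1},C)+\lambda(A_0^{-1},C-A),
\]
which proves \eqref{l.5}. For the last statement take $P=A=\Id$.
\end{proof}

\begin{proposition}\label{leib.3}
If $A\in\cP_b$ and $G\in G^{-\infty}_{\css}$, then
\[
\etac(A\star G)=\etac(A)+\etac(G).
\]
\end{proposition}

\begin{proof}
By the Leibniz rule \eqref{l.3},
\[
(A_0G_0)^{-1}\nabla(A\star G)-A_0^{-1}\nabla A
=G_0^{-1}\nabla G+\big[G_0^{-1}A_0^{-1}\nabla A,\,G_0-\Id\big]+O(z^2),
\]
with an error of order $-\infty$. The functional $\fp$ annihilates the
commutator by \eqref{c.6} and the error by \eqref{c.5}. Integrate in $t$ and
apply Lemma~\ref{leib.2}.
\end{proof}

\section{Descent to the boundary}\label{s.det}

Taking $P=\Id$ in Proposition~\ref{leib.3} shows that $\tau$ is a smooth
character of $G^{-\infty}_{\css}$.

\begin{lemma}\label{det.1}
The homomorphism $J:G^{-\infty}_{\css}\longrightarrow G^{-\infty}_{\suss}$ is
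surjective, and $\tau=1$ on its kernel.
\end{lemma}

\begin{proof}
Near the identity $J$ has the smooth right inverse
\begin{equation}\label{t.1}
\Id+k_0+\epsilon k_1\longmapsto\Id+e(k_0)+\varepsilon x\,e(k_1),
\end{equation}
where \eqref{c.2} is applied for each $t$. So its image is an open subgroup.
The target is $G^{-\infty}_{\susn2}\times\Psi^{-\infty}_{\susn2}$ as a space,
which is connected by Lemma~\ref{inv.1}. Hence $J$ is surjective.

Recall that $\det_2(\Id+K)=\det((\Id+K)e^{-K})$ is a smooth function of the
Hilbert--Schmidt operator $K$. Where $\Id+K$ is invertible it is non-zero and
has logarithmic differential $\Tr\big(((\Id+K)^{-1}-\Id)\,dK\big)$; see
\cite[Chapter 9]{Si}. If $J(G)=\Id$, the second term in \eqref{d.5} vanishes
and $G_0=\Id+K$ with $K\in x\Psi^{-\infty}_{\cs}$, so $K(t)$ is
Hilbert--Schmidt. The two products of $G_0^{-1}-\Id$ and $\dot K$ lie in
$x^2\Psi^{-\infty}_{\cs}$, where $\bTr=\Tr$. Therefore
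\[
\tfrac12\bTr\big(G_0^{-1}\dot K+\dot KG_0^{-1}\big)
=\bTr\dot K+\Tr\big((G_0^{-1}-\Id)\dot K\big)
=\pa_t\big(\bTr K+\log{\det}_2G_0\big).
\]
As $t\to\pm\infty$, $\bTr K\to0$ and $\det_2G_0\to1$. Integration gives
$i\pi\etac(G)\in2\pi i\bbZ$.
\end{proof}

\begin{proposition}\label{det.2}
Formula \eqref{d.2} defines a character of $G^{-\infty}_{\suss}$, independent
of the choice of path, and
\[
\tau(G)=\det J(G),\qquad G\in G^{-\infty}_{\css}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{det.1}, $\tau=\chi\circ J$ for a character $\chi$ of
$G^{-\infty}_{\suss}$, which is smooth by \eqref{t.1}. For
$K\in\Psi^{-\infty}_{\css}$, formula \eqref{d.5} gives
\[
\frac d{ds}\Big|_{s=0}i\pi\etac(\Id+sK)
=\int_{\bbR}\bTr\dot K_0\,dt+\trs J(K)=\trs J(K).
\]
So the differential of $\chi$ at the identity is $\trs$. Since $\chi$ is a
character, along any smooth path
$\frac d{ds}\log\chi(\gamma)=\trs(\gamma^{-1}\star\frac{d\gamma}{ds})$. The
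group is connected, and the right side of the first formula in \eqref{d.2} is
thus $\chi(g)$ for every path from $\Id$ to $g$.
\end{proof}

\section{The trivialization}\label{s.triv}

We can now prove \cite[Theorem 9.1]{MR}.

\begin{theorem}[Melrose--Rochon]\label{main}
Let $P\in\Psi^m_{\cs}(M/B;E,F)$ be an elliptic family of once-suspended cusp
operators. Then $J:\cP\longrightarrow\cL$ is a surjective map of bundles with
non-empty fibres, and
\begin{equation}\label{m.1}
\Det(I(P))\ni[J(A),w]\longmapsto w\exp(i\pi\etac(A))\in\bbC,\qquad A\in\cP,
\end{equation}
is a well-defined smooth function which is a linear isomorphism on each
fibre.
\end{theorem}

\begin{proof}
By Proposition~\ref{inv.3} there is some $A\in\cP_b$, and then
$J(A)\in\cL_b$. For any $a\in\cL_b$ we have
$J(A)^{-1}\star a\in G^{-\infty}_{\suss}$. By Lemma~\ref{det.1} this is
$J(G)$ for some $G$, so $a=J(A\star G)$. Thus $J$ is surjective.

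Suppose that $[J(C),w']=[J(A),w]$. Write $C=A\star G$ with
$G\in G^{-\infty}_{\css}$. Then $J(C)=J(A)\star J(G)$, so $w=w'\det J(G)$ by
\eqref{d.3}. Propositions~\ref{leib.3} and~\ref{det.2} give
\[
w'\tau(C)=w'\tau(G)\tau(A)=w'\det J(G)\,\tau(A)=w\,\tau(A).
\]
So \eqref{m.1} is well defined, and it is clearly linear and non-zero on each
fibre. A smooth local section $A$ of $\cP$ gives the smooth frame
$[J(A),1]$, on which \eqref{m.1} takes the value $\tau(A)$. This is a smooth
function on the base by Property~\ref{p.2}.
\end{proof}

\section{Product-suspended operators}\label{s.prod}

The suspended calculus entered the proof only through Properties~\ref{p.1}
and~\ref{p.2}. Theorem~\ref{main} therefore holds for any calculus and
functional with these two properties. This includes the product-suspended
operators $\Psi^{k,l}_{\cps}$, defined in the appendix of \cite{MR}, which
are needed to treat $D+it$ for a self-adjoint elliptic cusp
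pseudodifferential operator $D$ of order one. Besides its principal symbol
$\sigma$, such an operator has a base family $\beta$, which is its leading
coefficient as $t\to\pm\infty$. Full ellipticity includes the invertibility
of both, so the next statement contains \cite[Theorem 11.1]{MR}.

\begin{theorem}[Melrose--Rochon]
The conclusion of Theorem~\ref{main} holds for every family
$P\in\Psi^{k,l}_{\cps}(M/B;E,F)$ with $\sigma(P)$ and $\beta(P)$ invertible.
\end{theorem}

\begin{proof}
The spaces $\Psi^{k,l}_{\cps}$ form a bifiltered algebra, $\pa_t$ lowers both
orders by one, and $\Psi^{-\infty,-\infty}_{\cps}=\Psi^{-\infty}_{\cs}$. By
definition an element is the sum of two terms. One is a classical symbol in
$t$ with values in $\Psi^{-\infty}_{\cu}$. The other is the quantization of a
symbol which, for fixed $t$, is classical of order $k$, with seminorms of
polynomial growth in $t$. So these operators are tempered. Quantizing
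$\sigma(P)^{-1}$ and $\beta(P)^{-1}$ inverts $P$ modulo
$\Psi^{-1,-1}_{\cps}$, and asymptotic summation of the Neumann series makes
the error residual. This is Property~\ref{p.1}. The functional $\bbTr$ is
defined by the same prescription as in Section~\ref{s.def} (for the
expansions in $t$ see \cite[\S6]{MRper}), so it has Property~\ref{p.2} for
the same reasons.
\end{proof}

\end{document}
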